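\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{{\rm vbl}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Small Unsatisfiable Linear CNF Formulas Are Hard\\
for Sum-of-Squares and Cutting Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em linear} CNF formula, no two clauses share more than one
variable. Scheder proved that the smallest unsatisfiable linear $k$-CNF
formulas have $4^{k+o(k)}$ clauses, and that treelike resolution needs
size doubly exponential in $k$ to refute them. We prove doubly
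exponential bounds in two much stronger proof systems. {\em Every}
unsatisfiable linear $k$-CNF formula of size $2^{O(k)}$, or merely of
maximum degree $2^{O(k)}$, requires refutations of size
$2^{2^{\Omega(k)}}$ in sum-of-squares and in dag-like cutting planes,
with arbitrary real coefficients. For formulas with $4^{k+o(k)}$ clauses,
the sum-of-squares bound is $2^{2^{k-o(k)}}$, which is optimal. If clauses
may share $b=o(k/\log k)$ variables, both bounds become
$2^{2^{\Omega(k/b)}}$, and the order $k/b$ is again optimal. We assume
neither randomness nor expansion. Instead, we show that every such formula
can be turned into a lossless expander by fixing some of its variables.
\end{abstract}

\section{Introduction}

What makes a contradiction hard to refute? A standard answer is
expansion: every moderately large set of clauses should contain almost as
many variables as it possibly can. This is a condition on a huge number of
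sets, and one usually secures it by choosing the formula at random or by
building it from an expander graph. In this paper we show that a condition
on {\em pairs} of clauses is enough. If the clauses are long, pairwise
almost disjoint and not too numerous, then the formula is hard, however it
was constructed.

We treat a formula as a set of clauses and a clause as a set of literals
over distinct variables. In a $k$-CNF formula, all clauses have exactly
$k$ literals. We write $\var(C)$ and $\var(F)$ for the variables of a
clause $C$ and of a formula $F$. The {\em degree} $d_F(x)$ counts the
clauses in which the variable $x$ occurs, and $d(F)=\max_x d_F(x)$. A
formula is {\em $b$-linear} if $|\var(C)\cap\var(D)|\le b$ for all distinct
clauses $C,D$, and {\em linear} if it is $1$-linear. It is
{\em $k$-partite} if its variables can be split into $k$ classes so that
each clause has one variable from each class. Our starting point is the
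following result.

\begin{theorem}[Scheder~\cite{Scheder}]\label{thm-scheder}
For $k\ge 2$, the smallest unsatisfiable linear $k$-CNF formula has between
$4^k/(8e^2k^2)$ and $4k^24^k$ clauses. Treelike resolution needs size at
least $2^{2^{k/2-1}}$ to refute a linear $k$-CNF formula.
\end{theorem}

Scheder asked what these formulas look like, whether one of singly
exponential size can be constructed explicitly, and whether the doubly
exponential bound extends to general resolution. For all formulas of size
$2^{O(k)}$, we prove such a bound in two systems that are much stronger
than resolution. The main step is a structure theorem.

\begin{definition}
The {\em excess} of a set $G$ of clauses is
$$
\ex(G):=\sum_{C\in G}|C|-|\var(G)|=\sum_{x\in\var(G)}(d_G(x)-1)\ .
$$
A formula is an {\em $(r,\ell,s)$-expander} if each of its clauses has at
least $\ell$ literals, and $\ex(G)\le s|G|$ for every set $G$ of at most
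$r$ of its clauses.
\end{definition}

When $s$ is much smaller than $\ell$, this is known as lossless expansion.

\medskip
{\em Example.} In a linear $k$-CNF formula, $j$ clauses have excess at most
$\binom j2$. This gives lossless expansion for $j\ll k$, but expansion can
fail completely for $j$ polynomial in $k$. Indeed, let $q\ge k$ be prime.
The $q^2$ sets $\{(i,u+iv): 1\le i\le k\}$, with $u,v\in GF(q)$, pairwise
share at most one point and cover only $kq$ points. A small linear formula
may have subformulas of this shape through every one of its clauses.

\medskip
Throughout the paper, $b=b(k)$ is a positive integer with $b\log k=o(k)$.
The reader is welcome to think of $b=1$. For a partial assignment $\rho$,
the formula $F^{[\rho]}$ arises from $F$ by removing the satisfied clauses
and the false literals.

\begin{theorem}\label{thm-restriction}
Let $\beta\ge 2$ and $1<\gamma<\frac{\beta}{\beta-1}$. There is an
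$\eta>0$ such that the following holds for every $\eps>0$ and all
sufficiently large $k$. For every $b$-linear $k$-CNF formula $F$ with
$d(F)\le\beta^k$, there is a random partial assignment $\rho$ such that
\begin{itemize}
\item[(a)] $F^{[\rho]}$ is always a
  $(\gamma^{k/b},\,\eta k,\,\eps k)$-expander;
\item[(b)] every clause $D$ over $\var(F)$, whether it belongs to $F$ or
  not, is satisfied by $\rho$ with probability at least $1-2^{-\eta|D|}$.
\end{itemize}
For $k$-partite formulas, the same is true for every $1<\gamma<2$.
\end{theorem}

Thus a restriction extends the range of expansion from about $k/b$ clauses
to exponentially many in $k/b$. Assuming $\beta\ge2$ loses nothing for our
purposes, since an unsatisfiable $k$-CNF formula has maximum degree at
least $2^k/(ek)$~\cite{KST}.

\subsection{Sum-of-Squares and Cutting Planes}

We view a literal as a function from assignments to $\{0,1\}$. A
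{\em monomial} is a product of literals, positive or negative, and a
{\em polynomial} is a real linear combination of monomials.

\begin{definition}
A {\em sum-of-squares refutation} of $F$ is an identity
\begin{equation}\label{eq-sos}
-1=\sum_i g_i\,p_i^2
\end{equation}
that holds for all $0/1$-assignments. Here each $p_i$ is a polynomial, and
each $g_i$ is a real function of the variables of some clause $C_i\in F$
that is nonnegative whenever $C_i$ is satisfied. The {\em size} of the
refutation is the total number of monomials in the $p_i$.
\end{definition}

This covers both customary encodings of a clause $C$. One may take $g_i=1$,
or $g_i=\sum_{u\in C}u-1$, or $g_i=\pm f_C$, where
$f_C=\prod_{u\in C}\bar u$. Arbitrary multiples of $f_C$ are available
because $4pf_C=f_C(p+1)^2-f_C(p-1)^2$. Neither the degrees nor the
coefficients are restricted.

\begin{theorem}\label{thm-sos}
Let $\beta\ge2$ and $1<\gamma<\frac{\beta}{\beta-1}$, and let $k$ be
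sufficiently large. Every sum-of-squares refutation of a $b$-linear $k$-CNF
formula $F$ with $d(F)\le\beta^k$ has size at least $2^{\gamma^{k/b}}$. For
$k$-partite formulas, the same is true for every $1<\gamma<2$.
\end{theorem}

\begin{definition}
A {\em cutting planes refutation} of $F$ is a sequence of linear
inequalities with real coefficients, called {\em lines}. Each line is
implied, over $0/1$-assignments, by one clause of $F$ or by two earlier
lines. No $0/1$-assignment satisfies the last line. The {\em size} of the
refutation is the number of lines.
\end{definition}

This is the dag-like, semantic version of the system~\cite{FHL}. It
contains ordinary cutting planes and general resolution.

\begin{theorem}\label{thm-cp}
For every $\beta\ge2$ there is a $c>0$ such that for sufficiently large
$k$, every cutting planes refutation of a $b$-linear $k$-CNF formula $F$
with $d(F)\le\beta^k$ has size at least $2^{2^{ck/b}}$.
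\end{theorem}

For linear formulas, these bounds can be stated in terms of the number of
clauses.

\begin{corollary}\label{cor-size}
An unsatisfiable linear $k$-CNF formula with $2^{O(k)}$ clauses requires
refutations of size $2^{2^{\Omega(k)}}$ in sum-of-squares and in cutting
planes. If in addition it is $k$-partite, or has only $4^{k+o(k)}$ clauses,
then it requires sum-of-squares refutations of size $2^{2^{k-o(k)}}$.
\end{corollary}

How good are these bounds? An unsatisfiable formula with $n$ variables has
refutations of size at most $2^{n+1}$ in both systems, obtained by going
through all assignments. For a prime $q$ between $(k2^k)^{1/b}$ and
$2(k2^k)^{1/b}$, the construction in~\cite{Scheder} gives an unsatisfiable
$k$-partite $b$-linear $k$-CNF formula with $kq=2^{(1+o(1))k/b}$ variables
and maximum degree $q^b=2^{k+o(k)}$. So the order $k/b$ is optimal in
Theorems~\ref{thm-sos} and~\ref{thm-cp}. For $k$-partite formulas, and for
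formulas of degree $2^{k+o(k)}$, Theorem~\ref{thm-sos} even has the optimal
constant in the second exponent.

The corollary is also an obstacle to explicit constructions. The
correctness of a pseudorandom construction is often proved by an eigenvalue
bound or by a few applications of the Cauchy--Schwarz inequality, and such
arguments typically yield small sum-of-squares certificates. Small linear
formulas have no such certificates. In fact, since a refutation of size $S$
uses at most $S$ clauses, no linear $k$-CNF formula of any size has a
refutation of size $2^{O(k)}$ in either system.

\subsection{Related Work}

Unsatisfiable linear $k$-CNF formulas for all $k$ were first constructed by
Porschen, Speckenmeyer and Zhao~\cite{PSZ} and by Scheder
(see~\cite{Scheder}). The corresponding question for hypergraph coloring
goes back to Erd\H{o}s and Lov\'asz~\cite{EL}. We know of no published
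lower bound for this class of formulas in a system stronger than treelike
resolution.

Expansion underlies lower bounds for resolution~\cite{BW}, for
sum-of-squares~\cite{Grigoriev,Schoenebeck,BCK,KMOW}, and recently for
depth-two Frege with modular gates~\cite{Conneryd}. Alekhnovich,
Ben-Sasson, Razborov and Wigderson~\cite{ABRW} observe that combinatorial
designs expand on very small sets, as in the example above. Lund and
Potukuchi~\cite{LP} obtain expanders from codes of large distance by random
puncturing. In Theorem~\ref{thm-restriction} we are not free to discard
clauses. A clause disappears only if it is satisfied, and every other
clause has to stay long. Once that theorem is available,
Theorem~\ref{thm-sos} follows from the pseudo-expectation of
Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}, together
with the familiar idea of removing wide terms by a random
restriction~\cite{BP}.

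Exponential lower bounds for cutting planes start with
Pudl\'ak~\cite{Pudlak}. Hrube\v{s} and Pudl\'ak~\cite{HP} and Fleming,
Pankratov, Pitassi and Robere~\cite{FPPR} treated random formulas of
logarithmic width. Sokolov~\cite{Sokolov} sharpened their bound using
expansion and the bottleneck counting of Haken and Cook~\cite{HC}. These
arguments divide the variables between two players. For large $\beta$ this
is not possible here, since it can happen that every such division leaves
one player with an unsatisfiable subformula. We therefore give a version
for many players. Removing a small error set for each line, in the order of
the refutation, is an idea of Garg, G\"o\"os, Kamath and
Sokolov~\cite{GGKS}. It was used with many players, for lifted formulas, by
G\"o\"os, Koroth, Mertz and Pitassi~\cite{GKMP}. Lemma~\ref{lem-piece} is
the usual way of finding a spread subfamily~\cite{ALWZ}.

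\section{Restricting a Linear Formula to an Expander}

In this section we prove Theorem~\ref{thm-restriction}. The idea is that a
minimal non-expanding set of clauses is almost determined by a small sample
of its members, because $b+1$ variables determine a clause. So there are
few such sets. By minimality, each of them still has almost the maximum
possible number of variables, so it is unlikely to survive a random
restriction. The Local Lemma will let us destroy all of them at once.

\begin{lemma}\label{lem-lll}
Consider finitely many bad events in a finite product space, where the
event $E$ is determined by a nonempty set $V(E)$ of coordinates. Let
$\lambda>1$, and suppose that for every coordinate $x$,
$$
\sum_{E:\,x\in V(E)}\lambda^{|V(E)|}\Pr[E]\le 1-\frac1\lambda\ .
$$
Then with positive probability no bad event occurs. Conditioned on this, an
event $B$ determined by $s$ coordinates has probability at most
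$\lambda^s\Pr[B]$.
\end{lemma}

\begin{proof}
Write $E\sim B$ if the two events share a coordinate. The Local
Lemma~\cite{EL}, in the form of Haeupler, Saha and Srinivasan~\cite{HSS},
says the following. If numbers $y_E\in[0,1)$ satisfy
$\Pr[E]\le y_E\prod_{E'\sim E}(1-y_{E'})$ for all bad events $E$, then with
positive probability none of them occurs, and conditioned on this, any
event $B$ has probability at most $\Pr[B]\prod_{E\sim B}(1-y_E)^{-1}$. Take
$y_E=\lambda^{|V(E)|}\Pr[E]$. For each coordinate $x$, the product of
$1-y_E$ over all $E$ with $x\in V(E)$ is at least $1/\lambda$. Both claims
follow.
\end{proof}

Fix $\beta\ge2$ and $0<\eps\le1$, let $k$ be large, and let $F$ be a
$b$-linear $k$-CNF formula with $d(F)\le\beta^k$. Call two clauses
{\em adjacent} if they share a variable. A {\em core} is an
inclusion-minimal set $G\subseteq F$ with $\ex(G)>\eps k|G|$.

\begin{lemma}\label{lem-core}
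Let $G$ be a core with $j$ clauses. Then $G$ is connected, and each of its
clauses has more than $\eps k$ variables that occur in other clauses of
$G$. Moreover, $j>\eps k/b$ and $\ex(G)\le 2\eps kj$.
\end{lemma}

\begin{proof}
Excess is additive over connected components, so minimality implies that
$G$ is connected. For $C\in G$, the number of variables that $C$ shares
with the rest of $G$ equals $\ex(G)-\ex(G\setminus\{C\})$. By minimality,
this is greater than $\eps kj-\eps k(j-1)=\eps k$. Each other clause
accounts for at most $b$ of these variables, so $j>\eps k/b$. In particular
$j\ge1/\eps$ for large $k$, and hence
$\ex(G)\le\eps k(j-1)+k\le2\eps kj$.
\end{proof}

\begin{lemma}\label{lem-count}
Each clause $C_0\in F$ lies in at most $\bigl(2^{o(k)}j^b\bigr)^j$ cores
with $j$ clauses. The $o(k)$ term does not depend on $F$, $C_0$ or $j$.
\end{lemma}

\begin{proof}
Put $\pi:=8b\ln k/(\eps k)$, so that $\pi=o(1)$. Let $G\ni C_0$ be a core
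with $j$ clauses. We claim that there is a connected set $Z\subseteq G$
with $C_0\in Z$ and $|Z|\le6\pi j$, such that every clause of $G$ has at
least $b+1$ variables in $\var(Z)$.

Select each clause of $G$ independently with probability $\pi$. Consider a
clause $C\in G$, and assign each of its shared variables to one other
clause of $G$ in which it occurs. Let $Y_C$ be the number of variables
assigned to selected clauses. By $b$-linearity, $Y_C$ is a sum of
independent random variables with values in $[0,b]$. By
Lemma~\ref{lem-core}, $\E[Y_C]\ge\pi\eps k=8b\ln k$. The Chernoff bound
gives
$$
\Pr[Y_C\le b]\le\Pr\bigl[Y_C\le\tfrac12\E[Y_C]\bigr]
\le e^{-\E[Y_C]/(8b)}\le\frac1k\ .
$$
Let $Z$ consist of $C_0$, the selected clauses, and all $C$ with
$Y_C\le b$. Then every clause of $G$ has at least $b+1$ variables in
$\var(Z)$. The expected size of $Z$ is at most $1+\pi j+j/k\le2\pi j$,
where we use $\pi j>8\ln k$. Fix an outcome with $|Z|\le2\pi j$.

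Every clause of the connected set $G$ lies in $Z$ or is adjacent to a
member of $Z$. Therefore, as long as $Z$ is disconnected, two of its
components can be joined by adding at most two clauses of $G$. Making $Z$
connected in this way at most triples its size. This proves the claim.

Now we count. A clause has fewer than $k\beta^k$ neighbors. Going around a
spanning tree, we see that $Z$ is the set of clauses visited by a walk with
$\lfloor12\pi j\rfloor$ steps that starts at $C_0$ and is allowed to stand
still. So there are at most $(k\beta^k)^{12\pi j}=2^{o(k)j}$ possibilities
for $Z$. Any $b+1$ variables lie together in at most one clause. Hence,
given $Z$, the core $G$ is a $j$-element subset of a known set of at most
$(kj)^{b+1}$ clauses. The number of such subsets is at most
$$
\left(\frac{e(kj)^{b+1}}{j}\right)^{j}=\bigl(ek^{b+1}j^b\bigr)^j\ ,
$$
and $ek^{b+1}=2^{o(k)}$.
\end{proof}

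\begin{proof}[Proof of Theorem~\ref{thm-restriction}]
We start with a product distribution. Independently for each variable $x$,
let $\rho$ set $x$ to $0$ with probability $a_x$, set it to $1$ with
probability $a_x$, and otherwise leave it free. A clause {\em survives} if
$\rho$ does not satisfy it. Let $A_C$ be the event that $C$ survives with
fewer than $\eta k$ free variables. We choose positive constants
$a,\eta,\alpha,\theta$, depending only on $\beta$ and $\gamma$, and numbers
$a_x\in[a,\frac12]$, such that $\alpha\beta<1$, $\theta\gamma<1$, and for
all $C\in F$,
\begin{equation}\label{eq-choice}
\Pr[A_C]\le\alpha^k\qquad\text{and}\qquad
\prod_{x\in\var(C)}(1-a_x)\le\theta^k\ .
\end{equation}

In the general case, pick $a$ with $1-1/\gamma<a<1/\beta$. Let $a_x=a$ for
all $x$, and $\theta=1-a$. If $A_C$ occurs, then all but fewer than
$\eta k$ literals of $C$ are false. For $\eta\le\frac12$ we can thus take
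$\alpha=2^{H(\eta)}a^{1-\eta}$, where $H$ is the binary entropy function.
This is less than $1/\beta$ if $\eta$ is small enough.

In the $k$-partite case, pick $\eta$ so small that
$\theta:=2^{3\eta-1}<1/\gamma$. Let $a_x=a$ on $\lceil2\eta k\rceil$ of the
classes and $a_x=\frac12$ on the others. If $A_C$ occurs, then more than
$\eta k$ literals of $C$ from the former classes are false. We can thus
take $\alpha=2a^\eta$, which is less than $1/\beta$ if $a$ is small enough.

In both cases, fix $\lambda>1$ such that $\lambda\alpha\beta$,
$\lambda\theta\gamma$ and $\lambda(1-a)$ are all less than $1$. Decreasing
$\eps$ only strengthens the theorem, so we may assume
$4^\eps\lambda\theta\gamma<1$ and $\eps\le1$.

For each core $G$ with $j\le\gamma^{k/b}$ clauses, let $B_G$ be the event
that all clauses of $G$ survive. For this, every variable of $G$ has to
avoid a particular value. Since $1-a_x\ge\frac12$, Lemma~\ref{lem-core} and
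(\ref{eq-choice}) give
$$
\Pr[B_G]\le\prod_{x\in\var(G)}(1-a_x)
\le2^{\ex(G)}\prod_{C\in G}\prod_{x\in\var(C)}(1-a_x)
\le(4^\eps\theta)^{kj}\ .
$$
We apply Lemma~\ref{lem-lll} to the events $A_C$ and $B_G$. A variable
occurs in at most $\beta^k$ clauses, and $j^b\le\gamma^k$ for the cores
under consideration. By Lemma~\ref{lem-count}, the sum in
Lemma~\ref{lem-lll} is at most
$$
(\lambda\alpha\beta)^k+\beta^k\sum_{j>\eps k/b}
\Bigl(2^{o(k)}\,(4^\eps\lambda\theta\gamma)^k\Bigr)^j\ .
$$
The ratio of this geometric series is $2^{-\Omega(k)}$, and
$\eps k/b\to\infty$. So the whole expression tends to $0$, and the lemma
applies for large $k$. Condition $\rho$ on the event that no $A_C$ and no
$B_G$ occurs.

Every surviving clause now keeps at least $\eta k$ literals. As $\eta k>b$,
distinct surviving clauses stay distinct. A set $G$ of at most
$\gamma^{k/b}$ surviving clauses contains no core, so
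$\ex(G)\le\eps k|G|$. Deleting the assigned variables does not increase the
excess. This proves~(a). By the second part of Lemma~\ref{lem-lll}, any
clause $D$ survives with probability at most $(\lambda(1-a))^{|D|}$.
Finally, decrease $\eta$ if necessary so that $\lambda(1-a)\le2^{-\eta}$.
This preserves~(a) and gives~(b).
\end{proof}

\section{Proof of Theorem~\ref{thm-sos}}

For a set $S$ of variables, let $\chi_S=(-1)^{\sum_{x\in S}x}$. Every real
function on assignments is a unique linear combination of the $\chi_S$, and
its {\em degree} is the largest $|S|$ that appears. The next lemma is the
argument of Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}.
We include it in the form that we need.

\begin{lemma}\label{lem-pseudo}
Let $F'$ be an $(r,\ell,\ell/4)$-expander, $r\ge1$, whose clauses have at
most $k$ literals. Suppose that $W:=r\ell/8\ge k$. Then there is a linear
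functional $L$ on real functions of assignments such that
\begin{itemize}
\item[(i)] $L(1)=1$, and $L(p^2)\ge0$ for all $p$ of degree at most $W$;
\item[(ii)] $L(f)=0$ whenever $f$ has degree at most $2W-k$ and, for some
  $C\in F'$, vanishes on all assignments that satisfy $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For $C\in F'$, choose $\sigma_C\in\{-1,1\}$ so that
$\sigma_C\chi_{\var(C)}=-1$ when $C$ is falsified. For $G\subseteq F'$, let
$\partial G$ be the set of variables of odd degree in $G$. Counting only
the variables of degree one, we see that
\begin{equation}\label{eq-boundary}
|\partial G|\ge\sum_{C\in G}|C|-2\,\ex(G)\ge\frac\ell2|G|
\qquad\text{if }|G|\le r\ .
\end{equation}
Call $S$ {\em derivable} if $|S|\le2W$ and $S=\partial G$ for some $G$ with
$|G|\le r$. By (\ref{eq-boundary}), such a $G$ has in fact at most $r/2$
clauses. It is unique: the symmetric difference of two such sets has at
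most $r$ clauses and no variable of odd degree, so it is empty. Define
$L(\chi_S):=\prod_{C\in G}\sigma_C$ if $S$ is derivable, and $L(\chi_S):=0$
otherwise. Taking symmetric differences again, we obtain the following
rule. If $S$ and $T$ are derivable and $|S\sd T|\le2W$, then $S\sd T$ is
derivable and $L(\chi_{S\sd T})=L(\chi_S)L(\chi_T)$.

Clearly $L(1)=1$. By the rule, ``$S\sd T$ is derivable'' is an equivalence
relation on sets of size at most $W$. Choose a representative $R$ of each
class $[R]$. For $p=\sum_{|S|\le W}c_S\chi_S$, the rule gives
$$
L(p^2)=\sum_R\Bigl(\sum_{S\in[R]}c_S\,L(\chi_{S\sd R})\Bigr)^2\ge0\ .
$$

For (ii), note that $\var(C)$ is derivable. Hence for $|S|\le2W-k$, the
sets $S$ and $S\sd\var(C)$ are either both derivable or both not, and
$L(\sigma_C\chi_{\var(C)}\chi_S)=L(\chi_S)$. By linearity,
$L(\sigma_C\chi_{\var(C)}f)=L(f)$. On the other hand
$\sigma_C\chi_{\var(C)}f=-f$, so $L(f)=0$.
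\end{proof}

Take $\eta$ from Theorem~\ref{thm-restriction}, apply that theorem with
$\eps=\eta/4$, and put $r=\gamma^{k/b}$. Suppose that $F$ has a refutation
(\ref{eq-sos}) of size less than $2^{\eta r}$. A monomial that is not
identically zero equals $f_D$ for some clause $D$, and it vanishes once
$\rho$ satisfies $D$. By part~(b) and a union bound, we can fix $\rho$ so
that all monomials of the refutation with at least $r$ variables vanish.
After applying $\rho$ to (\ref{eq-sos}), every $p_i$ has degree less than
$r$.

By part~(a), Lemma~\ref{lem-pseudo} applies to $F'=F^{[\rho]}$ with
$\ell=\eta k$. For large $k$ we have $W=r\eta k/8\ge r+k$. Write the
restricted function $g_i$ as $\sum_\xi g_i(\xi)\mathbf 1_\xi$, where $\xi$
runs over the assignments to the free variables of $C_i$ and
$\mathbf 1_\xi$ is the indicator function of $\xi$. By~(i),
$$
L(\mathbf 1_\xi\,p_i^2)=L\bigl((\mathbf 1_\xi\,p_i)^2\bigr)\ge0\ .
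$$
The coefficient $g_i(\xi)$ can be negative only if $C_i$ survives and $\xi$
falsifies what is left of it. In that case $L(\mathbf 1_\xi\,p_i^2)=0$
by~(ii), because the degree is at most $2r+k\le2W-k$. Therefore
$L(g_ip_i^2)\ge0$ for all $i$, which contradicts $L(-1)=-1$.

Thus every refutation has size at least $2^{\eta\gamma^{k/b}}$. Since
$k/b\to\infty$, we can remove the factor $\eta$ by running the argument
with a slightly larger admissible $\gamma$. This proves
Theorem~\ref{thm-sos}.\qed

\begin{proof}[Proof of Corollary~\ref{cor-size}]
Since $d(F)\le|F|$, only the claim about $4^{k+o(k)}$ clauses does not
follow at once from Theorems~\ref{thm-sos} and~\ref{thm-cp}. As
in~\cite{EL,Scheder}, delete from each clause a variable of largest degree.
This gives a linear $(k-1)$-CNF formula $F'$. Suppose that $x$ has degree
$s$ in $F'$. The $s$ variables deleted from its clauses are distinct by
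linearity, and each has degree at least $s$ in $F$. Hence $s^2\le k|F|$,
and $d(F')\le2^{k+o(k)}$.

A refutation of $F$ yields one of $F'$ of at most twice the size: if $y$
was deleted from $C_i$, replace $g_ip_i^2$ by
$g_i|_{y=1}\,(yp_i)^2+g_i|_{y=0}\,(\bar yp_i)^2$. Now apply
Theorem~\ref{thm-sos} to $F'$, with $\beta>2$ arbitrarily close to $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-cp}}

Fix any $\gamma$ with $1<\gamma<\beta/(\beta-1)$, and take $\eta$ from
Theorem~\ref{thm-restriction}. Choose an integer constant $t>4$ with
$2\beta(4/t)^{\eta/2}<1$, and set
$$
r=\gamma^{k/b}\ ,\qquad h=\frac{\eta k}{2t}\ ,\qquad \tau=2^{-h/4}\ ,\qquad
w=\left\lfloor\min\Bigl(r,\frac1{4t\tau}\Bigr)\right\rfloor .
$$
For large $k$, we have $\tau\le\frac14$ and $w\ge2^{ck/b}$, where $c>0$
depends only on $\beta$. Theorem~\ref{thm-restriction} with
$\eps=\eta/(4t)$ gives a partial assignment $\rho$ for which
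$F'=F^{[\rho]}$ is an $(r,\eta k,h/2)$-expander. Applying $\rho$ to a
refutation of $F$ gives a refutation of $F'$. It therefore suffices to show
that $F'$ has no refutation with at most $2^w$ lines.

We first distribute the free variables among $t$ players. Give each
variable to a uniformly random player. For a clause of $F'$ with $s$
literals, the probability that one player receives more than half of its
variables is at most $t2^st^{-s/2}\le t(4/t)^{\eta k/2}$. By the choice of
$t$, Lemma~\ref{lem-lll} applies with $\lambda=2$. So there is a partition
$V_1,\dots,V_t$ in which this happens for no clause. For each clause
$C\in F'$ there are then two players who hold at least $h$ of its variables
each. Fix two such players and call them the {\em owners} of $C$.

Let $X_j$ be the set of assignments to $V_j$. For $x\in X_j$, let $N(x)$ be
the set of clauses owned by $j$ all of whose literals over $V_j$ are false
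under $x$. Consider a set $\Lambda$ of at most $r$ clauses owned by $j$.
These clauses contain at least $h|\Lambda|-\ex(\Lambda)\ge h|\Lambda|/2$
distinct variables of $V_j$. Consequently, for every set $\Lambda$ of at
most $r$ clauses and uniformly random $x\in X_j$,
\begin{equation}\label{eq-rare}
\Pr[\Lambda\subseteq N(x)]\le\tau^{2|\Lambda|}\ .
\end{equation}

The plan is to walk backwards through the refutation, maintaining a product
set $A_1\times\dots\times A_t$ on which the current line is false. Each
player keeps a short list of the clauses that she is likely to falsify. We
keep these lists disjoint, so that no clause is given up by both of its
owners.

\begin{definition}
Let $\emptyset\ne A\subseteq X_j$, and let $\Lambda$ be a set of fewer than
$w$ clauses. The pair $(A,\Lambda)$ is {\em $\delta$-spread} if each clause
outside $\Lambda$ belongs to $N(x)$ for at most $\delta|A|$ points
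$x\in A$. It is a {\em piece} if it is $\tau$-spread and
$\Lambda\subseteq N(x)$ for all $x\in A$.
\end{definition}

\begin{lemma}\label{lem-piece}
If $B\subseteq X_j$ and $|B|>\tau^w|X_j|$, then there is a piece
$(A,\Lambda)$ with $A\subseteq B$.
\end{lemma}

\begin{proof}
Write $B_\Lambda=\{x\in B:\Lambda\subseteq N(x)\}$. Choose $\Lambda$
inclusion-maximal subject to $|\Lambda|\le w$ and
$|B_\Lambda|\ge\tau^{|\Lambda|}|B|$. The empty set satisfies both
conditions. If $|\Lambda|=w$, then $|B_\Lambda|>\tau^{2w}|X_j|$,
contradicting (\ref{eq-rare}). So $|\Lambda|<w$. By maximality,
$|B_{\Lambda\cup\{C\}}|<\tau^{|\Lambda|+1}|B|\le\tau|B_\Lambda|$ for each
$C\notin\Lambda$. Hence $(B_\Lambda,\Lambda)$ is a piece.
\end{proof}

Suppose now that $F'$ has a refutation with $M\le2^w$ lines. Write line $i$
as
$$
a_{i1}(x_1)+\dots+a_{it}(x_t)\ge z_i\ ,\qquad x_j\in X_j\ .
$$
For each player $j$ we define sets
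$X_j=P^0_j\supseteq P^1_j\supseteq\dots\supseteq P^M_j$. A point $x$
belongs to $P^i_j$ if there is a piece $(A,\Lambda)$ with
\begin{equation}\label{eq-top}
x\in A\subseteq P^{i-1}_j\qquad\text{and}\qquad
a_{ij}(y)\le a_{ij}(x)\ \text{ for all }y\in A\ .
\end{equation}
There is no piece $(A,\Lambda)$ with $A\subseteq P^{i-1}_j\setminus P^i_j$,
because a point of $A$ that maximizes $a_{ij}$ would belong to $P^i_j$. By
Lemma~\ref{lem-piece}, each step removes at most $\tau^w|X_j|$ points. As
$M\tau^w\le\frac12$, we conclude that
\begin{equation}\label{eq-half}
|P^M_j|\ge\tfrac12|X_j|\ .
\end{equation}

Call line $i$ {\em reachable} if there are pieces
$(A_1,\Lambda_1),\dots,(A_t,\Lambda_t)$ such that $A_j\subseteq P^{i-1}_j$
for all $j$, the $\Lambda_j$ are pairwise disjoint, and line $i$ is false
on all of $A_1\times\dots\times A_t$. A step of our walk will lose a factor
of two in spreadness. The next lemma recovers it.

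\begin{lemma}\label{lem-refresh}
Let $(A_1,\Lambda_1),\dots,(A_t,\Lambda_t)$ be $2\tau$-spread pairs such
that $A_j\subseteq P^i_j$ for all $j$, the $\Lambda_j$ are pairwise
disjoint, and line $i$ is false on all of $A_1\times\dots\times A_t$. Then
line $i$ is reachable.
\end{lemma}

\begin{proof}
For $j=1,\dots,t$ in turn, we replace the $j$th pair by a piece inside
$P^{i-1}_j$, keeping the lists disjoint and line $i$ false on the product.
Let $\Gamma$ be the union of the current lists of the other players. It has
fewer than $tw$ clauses and is disjoint from $\Lambda_j$. So $N(x)$ meets
$\Gamma$ for at most $2\tau tw|A_j|\le\frac12|A_j|$ points $x\in A_j$.
Choose $x\in A_j$ with $N(x)\cap\Gamma=\emptyset$.

Since $x\in P^i_j$, there is a piece $(A,\Lambda)$ satisfying
(\ref{eq-top}). Replace $(A_j,\Lambda_j)$ by this piece. The lists remain
disjoint because $\Lambda\subseteq N(x)$. Line $i$ remains false on the
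product because exchanging $x$ for a point of $A$ does not increase its
left-hand side.
\end{proof}

By (\ref{eq-rare}) and (\ref{eq-half}), the pairs $(P^M_j,\emptyset)$ are
$2\tau$-spread. The last line is false everywhere, so
Lemma~\ref{lem-refresh} shows that it is reachable. Let $i$ be the first
reachable line, with pieces $(A_j,\Lambda_j)$.

Suppose that line $i$ is implied by a clause $C\in F'$. Then $C$ is false
on all of $A_1\times\dots\times A_t$. For each of its two owners $j$, we
have $C\in N(x)$ for all $x\in A_j$, and so $C\in\Lambda_j$. This is
impossible, since the lists are disjoint.

Hence line $i$ is implied by two earlier lines $u$ and $v$. Let $m_j$ be a
median of $a_{uj}$ on $A_j$. Each of the sets
$$
A^-_j=\{x\in A_j:a_{uj}(x)\le m_j\}\qquad\text{and}\qquad
A^+_j=\{x\in A_j:a_{uj}(x)\ge m_j\}
$$
contains at least half of $A_j$. So the pairs $(A^-_j,\Lambda_j)$ and
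$(A^+_j,\Lambda_j)$ are $2\tau$-spread, and both sets lie in
$P^{i-1}_j\subseteq P^u_j\cap P^v_j$. If $m_1+\dots+m_t<z_u$, then line $u$
is false on all of $A^-_1\times\dots\times A^-_t$. Otherwise, line $u$ is
true on all of $A^+_1\times\dots\times A^+_t$. Line $i$ is false there, so
line $v$ must be false there as well. In either case,
Lemma~\ref{lem-refresh} produces a reachable line before line $i$. This
contradiction proves Theorem~\ref{thm-cp}.\qed

\section{Open Problems}

Our doubly exponential bounds require maximum degree $2^{O(k)}$. They
include the bound for general resolution that Scheder expected, for all
formulas in this range, but we have not proved them for arbitrary degree.
Is every unsatisfiable linear $k$-CNF formula doubly exponentially hard for
sum-of-squares and for cutting planes? A different method seems necessary,
because in a very dense formula, fixing any noticeable fraction of the
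variables falsifies a clause. Even for fixed $\beta>2$, we do not know
whether Theorem~\ref{thm-sos} holds for all $\gamma<2$ without partiteness,
or whether Theorem~\ref{thm-cp} holds for all $c<1$.

The problem of constructing an unsatisfiable linear $k$-CNF formula in time
$2^{O(k)}$ also remains open. Our results suggest a weaker question. Is
there any proof system at all in which, for every $k$, some linear $k$-CNF
formula of size $2^{O(k)}$ has a refutation of size $2^{O(k)}$?

\begin{thebibliography}{99}\small

\bibitem{ABRW} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson.
Pseudorandom generators in propositional proof complexity.
{\em SIAM J. Comput.} 34, 2004.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma. {\em Ann. of Math.} 194, 2021.

\bibitem{BCK} B.~Barak, S.~O.~Chan and P.~Kothari.
Sum of squares lower bounds from pairwise independence. {\em STOC}, 2015.

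\bibitem{BP} P.~Beame and T.~Pitassi.
Simplified and improved resolution lower bounds. {\em FOCS}, 1996.

\bibitem{BW} E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple. {\em J. ACM} 48, 2001.

\bibitem{Conneryd} J.~Conneryd.
Random $(\log n)$-CNF formulas are hard for depth-2 Frege with modular
gates. arXiv:2610.40397, 2026.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In {\em Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{FHL} Y.~Filmus, P.~Hrube\v{s} and M.~Lauria.
Semantic versus syntactic cutting planes. {\em STACS}, 2016.

\bibitem{FPPR} N.~Fleming, D.~Pankratov, T.~Pitassi and R.~Robere.
Random $\Theta(\log n)$-CNFs are hard for cutting planes.
{\em J. ACM} 69, 2022.

\bibitem{GGKS} A.~Garg, M.~G\"o\"os, P.~Kamath and D.~Sokolov.
Monotone circuit lower bounds from resolution. {\em STOC}, 2018.

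\bibitem{GKMP} M.~G\"o\"os, S.~Koroth, I.~Mertz and T.~Pitassi.
Automating cutting planes is NP-hard. {\em STOC}, 2020.

\bibitem{Grigoriev} D.~Grigoriev.
Linear lower bound on degrees of Positivstellensatz calculus proofs for the
parity. {\em Theoret. Comput. Sci.} 259, 2001.

\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan.
New constructive aspects of the Lov\'asz Local Lemma. {\em J. ACM} 58, 2011.

\bibitem{HC} A.~Haken and S.~Cook.
An exponential lower bound for the size of monotone real circuits.
{\em J. Comput. Syst. Sci.} 58, 1999.

\bibitem{HP} P.~Hrube\v{s} and P.~Pudl\'ak.
Random formulas, monotone circuits, and interpolation. {\em FOCS}, 2017.

\bibitem{KMOW} P.~Kothari, R.~Mori, R.~O'Donnell and D.~Witmer.
Sum of squares lower bounds for refuting any CSP. {\em STOC}, 2017.

\bibitem{KST} J.~Kratochv\'{\i}l, P.~Savick\'y and Z.~Tuza.
One more occurrence of variables makes satisfiability jump from trivial to
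NP-complete. {\em SIAM J. Comput.} 22, 1993.

\bibitem{LP} B.~Lund and A.~Potukuchi.
On the list recoverability of randomly punctured codes. {\em RANDOM}, 2020.

\bibitem{PSZ} S.~Porschen, E.~Speckenmeyer and X.~Zhao.
Linear CNF formulas and satisfiability.
{\em Discrete Appl. Math.} 157, 2009.

\bibitem{Pudlak} P.~Pudl\'ak.
Lower bounds for resolution and cutting plane proofs and monotone
computations. {\em J. Symb. Logic} 62, 1997.

\bibitem{Scheder} D.~Scheder.
Unsatisfiable linear CNF formulas are large and complex.
{\em STACS}, 621--632, 2010. Version with appendix: arXiv:0905.1587.

\bibitem{Schoenebeck} G.~Schoenebeck.
Linear level Lasserre lower bounds for certain $k$-CSPs. {\em FOCS}, 2008.

\bibitem{Sokolov} D.~Sokolov.
Random $(\log n)$-CNF are hard for cutting planes (again).
ECCC TR23-086, 2023.

\end{thebibliography}
\end{document}
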